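\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Electromagnetic wave scattering by Schwarzschild black holes:\\
a convergent and exponentially accurate Regge pole series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a plane electromagnetic wave of frequency $\omega$ scattered by a Schwarzschild black hole of mass $M$. We prove that the Regge pole series for the amplitude converges absolutely at every frequency and every nonzero angle $\theta$. For $M\omega\geq1$ it differs from the exact amplitude by at most $CMe^{-cM\omega}\theta^{-2}\cos^2(\theta/2)$, for any $c<\pi$, uniformly from the forward peak to the glory. In the forward limit it exceeds the exact amplitude by the factor $(1-e^{-4\pi M\omega})^{-1}$, so the error cannot decay faster than $e^{-4\pi M\omega}$. We also obtain an exact formula for the amplitude which contains only the poles and their residues. The results extend to scalar and gravitational waves.
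\end{abstract}

\maketitle

A black hole placed in a beam of radiation absorbs part of it and spreads the rest over the whole sky. Light which grazes the photon sphere can leave in any direction, after any number of turns, and the different paths interfere. The resulting fringes, and the ringed glory around the backward direction, are an imprint of the strong-field region on the outgoing wave.

The theory of these patterns goes back to Matzner~\cite{Matzner} and is reviewed in Ref.~\cite{Futterman}. Schwarzschild cross sections have been computed for scalar ($s=0$) waves~\cite{Sanchez}, fermions ($s=1/2$)~\cite{DDL} and gravitational ($s=2$) waves~\cite{Dolan}. For electromagnetic waves ($s=1$), the partial wave series is due to Mashhoon and Fabbri~\cite{MF}. Crispino, Dolan and Oliveira~\cite{CDO} summed it numerically for $M\omega=1,2,3,4$, and found agreement near $\theta=\pi$ with the semiclassical glory formula~\cite{MMNZ}. More recently, the gravitational amplitude has been obtained order by order in $M\omega$~\cite{CIW}, and the logarithm of the gravitational scattering matrix has been expressed, at any frequency, through its poles and zeros in complex angular momentum~\cite{BJM}.

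At short wavelengths the most accurate description uses these poles, the Regge poles. They were applied to black hole scattering by Andersson and Thylwe~\cite{AT}, and the lowest ones have known high-frequency expansions~\cite{WKB}. The work closest to ours is that of Folacci and Ould El Hadj~\cite{FO1,FO2}, who wrote the amplitudes for $s=0,1,2$ as a Regge pole series plus a background integral. They discovered numerically that the background is negligible unless $M\omega$ is small. Their derivation discards an arc at infinity without an estimate of the scattering matrix there. To our knowledge, neither the convergence of the series nor the smallness of the background has been proved.

In this letter we prove both. We find the high Regge poles and their residues, and we bound the background by an exponential with an explicit rate, uniformly in the angle. We also evaluate the background exactly in the forward limit, and show that it is itself determined by the poles and residues. No numerical computation is used.

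We use units with $G=1$ and unit speed of light, and a time dependence $e^{-i\omega t}$ with $\omega>0$.

The Schwarzschild line element is
\[
ds^2=f\,dt^2-f^{-1}dr^2-r^2d\Omega^2,\qquad f=1-2M/r .
\]
With $x=r+2M\ln(r/2M-1)$ and $\lambda=l+1/2$, the radial equation reads
\begin{equation}
\frac{d^2\psi}{dx^2}+\left\{\omega^2-\frac{f}{r^2}\left[\lambda^2-\frac14+(1-s^2)\frac{2M}{r}\right]\right\}\psi=0 .
\label{RW}
\end{equation}
For $s=1$ it governs both polarizations of light. We treat $s=0$ and $s=1$ together and return to $s=2$ at the end. The solution $\psi_{\rm in}\sim e^{-i\omega x}$ at the horizon behaves as $Ae^{-i\omega x}+Be^{i\omega x}$ at infinity. The coefficients $A$ and $B$ are even entire functions of $\lambda$. We define
\[
R(\lambda)=B/A,\qquad S(\lambda)=ie^{i\pi\lambda}R(\lambda),
\]
so that $S(l+1/2)=e^{2i\delta_l}$. The differential cross section is $|\mathcal F|^2$, where
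\begin{equation}
\mathcal F(\theta)=\frac{1}{i\omega}\lim_{\epsilon\to0^+}\sum_{l\geq s}\lambda\,S(\lambda)\,d^{\,l}_{ss}(\theta)\,e^{-\epsilon\lambda}
\label{PW}
\end{equation}
and $d^{\,l}_{mm'}$ are the Wigner functions. For $s=1$ this is the series studied in Ref.~\cite{CDO}.

We need two continuations of the angular functions, both even and entire in $\lambda$. The first is
\begin{equation}
D_\lambda(\theta)=\frac1\pi\int_0^\pi\frac{\cos[\lambda(\pi-\tau)]}{\sin(\tau/2)}\cos(sa)\,da,
\qquad \cos\frac\tau2=\cos\frac\theta2\cos\frac a2 ,
\label{D}
\end{equation}
where $\theta\leq\tau\leq\pi$. The character formula $\sum_m d^{\,l}_{mm}(\theta)e^{ima}=\sin(\lambda\tau)/\sin(\tau/2)$ shows that $D_{l+1/2}$ equals $(-1)^ld^{\,l}_{ss}$ for $l\geq s$ and vanishes for $0\leq l<s$. Clearly $|D_\lambda|\leq e^{(\pi-\theta)|{\rm Im}\lambda|}/\sin(\theta/2)$. By Carlson's theorem, this is the continuation used in Ref.~\cite{FO1}. The second is
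\begin{equation}
d_\lambda(\theta)=\cos^{2s}\frac\theta2\;{}_2F_1\!\left(s+\tfrac12-\lambda,s+\tfrac12+\lambda;1;\sin^2\frac\theta2\right)
=\frac2\pi\int_0^\theta\frac{\cos(\lambda t)\,T_{2s}[\cos(t/2)/\cos(\theta/2)]}{\sqrt{2\cos t-2\cos\theta}}\,dt .
\label{d}
\end{equation}
Here $T_{2s}$ is a Chebyshev polynomial, and the integral is the Mehler formula for Jacobi functions~\cite{Koornwinder}. Thus $d_{l+1/2}=d^{\,l}_{ss}$ for $l\geq s$, and $d_\lambda=O(e^{\theta|{\rm Im}\lambda|})$ uniformly for $\theta$ in compact subsets of $[0,\pi)$.

Let $\lambda_n$ be the poles of $S$ in the first quadrant, $r_n$ their residues, and $\mathcal L$ the ray $\arg\lambda=-\pi/4$. The Regge pole series~\cite{FO1} and the background are
\begin{equation}
\mathcal F_{\rm RP}=-\frac{i\pi}{\omega}\sum_n\frac{\lambda_nr_n}{\cos\pi\lambda_n}D_{\lambda_n}(\theta),
\qquad
\mathcal F_{\rm B}=-\frac1\omega\int_{\mathcal L}\lambda\tan(\pi\lambda)R(\lambda)D_\lambda(\theta)\,d\lambda .
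\label{RP}
\end{equation}
At a multiple pole, a term of such a series means the corresponding residue. Our results are the following.

(i) At any fixed $\omega$, all but finitely many poles are simple. They can be labeled so that, as $n\to\infty$,
\begin{equation}
\lambda_n\ln\frac{4\lambda_n}{eM\omega}=3\pi M\omega+i\pi\left(n-\frac12\right)+o(1),
\qquad
r_n=\frac{S_0(\lambda_n)\,[1+o(1)]}{2\ln(4\lambda_n/M\omega)},
\label{poles}
\end{equation}
where $S_0(\lambda)=[4M\omega/(\sqrt e\,\lambda)]^{4iM\omega}$. For $0<\theta\leq\pi$, both expressions in Eq.~(\ref{RP}) converge absolutely, and $\mathcal F=\mathcal F_{\rm RP}+\mathcal F_{\rm B}$.

(ii) For each $0<c<\pi$ there is a constant $C$ such that
\begin{equation}
|\mathcal F(\theta)-\mathcal F_{\rm RP}(\theta)|\leq C\,M\,e^{-cM\omega}\,\frac{\cos^{2s}(\theta/2)}{\theta^2}
\qquad\text{for all } M\omega\geq1,\ \ 0<\theta\leq\pi .
\label{main}
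\end{equation}

(iii) At every frequency,
\begin{equation}
\lim_{\theta\to0}\frac{\mathcal F_{\rm RP}}{\mathcal F}=\frac{1}{1-e^{-4\pi M\omega}},
\qquad
\lim_{\theta\to0}\theta^2|\mathcal F_{\rm B}|=\frac{4M}{e^{4\pi M\omega}-1}.
\label{forward}
\end{equation}
In particular, Eq.~(\ref{main}) is false for $c>4\pi$.

(iv) At every frequency and for $0<\theta<\pi$,
\begin{equation}
\mathcal F(\theta)=\frac\pi\omega\lim_{\epsilon\to0^+}\sum_n
\frac{\lambda_nr_n\,e^{-i\pi\lambda_n}\,d_{\lambda_n}(\theta)}{\cos(\pi\lambda_n)\,\Gamma(1+\epsilon e^{-i\pi/4}\lambda_n)} ,
\label{exact}
\end{equation}
where the series converges absolutely for each $\epsilon>0$.

In the proofs we set $M=1$, and $C$ denotes various constants. We begin with the flux $J={\rm Im}(\bar\psi_{\rm in}\,d\psi_{\rm in}/dx)$. It equals $-\omega$ at the horizon and $\omega(|B|^2-|A|^2)$ at infinity, and it obeys $dJ/dx={\rm Im}(\lambda^2)f|\psi_{\rm in}|^2/r^2$. Therefore
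\begin{equation}
J\leq-\omega,\qquad A\neq0,\qquad |R|<1\qquad\text{whenever }{\rm Im}\,\lambda^2\leq0 .
\label{flux}
\end{equation}
So there are no poles in the closed second and fourth quadrants, as is known~\cite{AT}.

Our other tool is Olver's bound for the WKB approximation (Ref.~\cite{Olver}, Chap.~6, Theorem 11.1). Let $u''=(Q+P)u$ with analytic coefficients, and let $\Phi=\int\sqrt Q$. Suppose that $Q\neq0$ and that ${\rm Re}\,\Phi$ is nondecreasing along a path. Then there is a solution $Q^{-1/4}e^{\Phi}(1+\varepsilon)$ with
\begin{equation}
|\varepsilon|,\ |Q^{-1/2}\varepsilon'|\leq e^{\mathcal V}-1,
\qquad
\mathcal V=\int\left|Q^{-1/4}(Q^{-1/4})''-PQ^{-1/2}\right| ,
\label{Olver}
\end{equation}
where the integral is taken with respect to arc length from the start of the path.

To study large $\lambda$ we use a Liouville variable, as in Ref.~\cite{DN}. Put $r=1+\cosh X$, $g=dx/dX=r/\sqrt f$ and $\psi=g^{1/2}u$. Equation~(\ref{RW}) becomes
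\begin{equation}
u''=(\lambda^2-\omega^2g^2-q)u,
\label{X}
\end{equation}
\[
g^2=r^2+2r+4+\frac{4}{\sinh^2(X/2)},\qquad
q=\frac{1}{16\sinh^2(X/2)}+\frac{s^2-1/16}{\cosh^2(X/2)} .
\]
The coefficients are analytic for ${\rm Re}\,X>0$. Let $\vartheta_k=(k+1/2)\pi$, and let $u_k$ be the solution with $u_k\sim g^{-1/2}\exp[(-1)^ki\omega x]$ as ${\rm Re}\,X\to\infty$ in $|{\rm Im}\,X-\vartheta_k|<3\pi/2$. Denote by $w_k=u_{\rm in}u_k'-u_{\rm in}'u_k$ its Wronskian with the ingoing solution.

The solutions $u_1$ and $u_{-1}$ have the same dominant behavior on ${\rm Im}\,X=\pi/2$, where $u_0$ is recessive. Hence $u_1-u_{-1}=\mathcal Cu_0$ for some constant $\mathcal C$, and
\begin{equation}
R=-\frac{w_{-1}}{w_0}=\frac{\mathcal C}{1-w_1/w_{-1}},
\qquad
\mathcal C=\frac{u_{-1}u_1'-u_{-1}'u_1}{2i\omega}.
\label{Stokes}
\end{equation}

Let $|\lambda|$ and $L=\ln(|\lambda|/\omega)$ both be large. We consider three cases:
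\[
\begin{array}{llll}
{\rm (a)}&k=-1,&\nu=\lambda,&-\pi/4\leq\arg\lambda\leq\pi/2;\\
{\rm (b)}&k=0,&\nu=\lambda,&-\pi/4\leq\arg\lambda\leq\pi/2-\pi/L;\\
{\rm (c)}&k=1,&\nu=e^{-i\pi}\lambda,\quad&\pi/2-\pi/L\leq\arg\lambda\leq\pi/2 .
\end{array}
\]
Write $\chi=\arg\nu$, $\nu_k=e^{i\vartheta_k}\nu$ and $\kappa=(-1)^k2i\omega$. We claim that, at any point $X_0$ with $|X_0|=1/10$ and $|\arg X_0|\leq\pi/3$,
\begin{equation}
u_k=\left(\frac{\omega}{\nu_k}\right)^{1/2}\left(\frac{\sqrt e\,\nu_k}{4\omega}\right)^{\kappa}\left(\frac{4\nu_k}{e\omega}\right)^{\nu}e^{-\nu X_0+O(\Delta)},
\qquad
\frac{u_k'}{u_k}=-\nu\left[1+O(e^{-L}+|\lambda|^{-1})\right].
\label{far}
\end{equation}
Here $\Delta=(1+\omega)Le^{-L}+|\lambda|^{-1}$, and the implied constants do not depend on $\omega$.

To prove this, put $z=\omega e^{X-i\vartheta_k}$. Then
\[
Q\equiv\lambda^2-\omega^2g^2=Q_0-\kappa z+O(\omega^2),\qquad Q_0=\nu^2+z^2/4 .
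\]
Take the straight segment from $X_0$ to $X_*=L+i\gamma$, with $\gamma=\vartheta_k+\chi/2$, and continue horizontally to infinity. On the segment $|z|\leq|\nu|$. On the horizontal part $|z|\geq|\nu|$ and $\arg z=\chi/2$. It follows that $|Q_0|$ is comparable to $|\nu|^2+|z|^2$ throughout, and that $Q=Q_0[1+O(e^{-L})]$.

We check that ${\rm Re}(\sqrt Q\,dX)>0$ on this path. On the horizontal part, $|\arg Q|\leq\pi/2+\arctan4+o(1)<\pi$. On the segment, write $X=X_*-t(X_*-X_0)$ with $0\leq t\leq1$. Then
\[
\arg(\sqrt Q\,dX)=\chi+\frac{\gamma-{\rm Im}X_0}{L}+\frac12\arg\left(1+\frac{z^2}{4\nu^2}\right)+O(L^{-2}).
\]
We have $\gamma\leq-\pi/4$ in case (a), $\gamma\leq3\pi/4$ in case (b), and $\gamma=5\pi/4+o(1)$ in case (c). In each case the sum of the first two terms has modulus below $\pi/2-1/(2L)$.

The third term has modulus below $0.13$, so it is harmless for $|\chi|\leq\pi/3$. It is $O(e^{-L/10})$ for $t\geq1/20$. For $t\leq1/20$ and $|\chi|>\pi/3$ its sign is opposite to that of $\chi$, because $\arg(z^2/\nu^2)=-\chi-2t(\gamma-{\rm Im}X_0)$. This proves the required inequality.

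Equation~(\ref{Olver}) therefore applies to $u_k$, integrating inwards from infinity. Since $Q',Q''=O(|z|^2)$ and $q=O(e^{-{\rm Re}X})$, we have $\mathcal V=O(|\lambda|^{-1})$. Expanding $\sqrt Q$ about $\sqrt{Q_0}$ gives the primitive
\[
\int\sqrt Q\,dX=\sqrt{Q_0}+\nu\ln\frac{z/2}{\nu+\sqrt{Q_0}}-\kappa\ln\left(\frac z2+\sqrt{Q_0}\right)+O(\omega Le^{-L}),
\]
with an error which vanishes at infinity. This primitive behaves as $z/2-\kappa\ln z$ at infinity. At $X_0$ it equals $\nu+\nu\ln(z/4\nu)-\kappa\ln\nu+O(\omega Le^{-L})$. The normalization of $u_k$ is
\[
u_k\sim(2\omega)^{1/2}e^{-i\vartheta_k/2}\left(\frac{\sqrt e\,e^{i\vartheta_k}}{4\omega}\right)^{\kappa}z^{\kappa-1/2}e^{-z/2},
\]
and Eq.~(\ref{far}) follows.

Now fix $\omega$ and choose $X_0=e^{-i\chi/2}/10$. On the segment $[0,X_0]$, the coefficient in Eq.~(\ref{X}) is $\nu^2-(16\omega^2+1/4)X^{-2}+O(1)$. Without the $O(1)$ term, the solutions are $X^{1/2}I_{-4i\omega}(\nu X)$, which is ingoing, and $X^{1/2}K_{4i\omega}(\nu X)$. The order is imaginary and $\arg(\nu X)=\chi/2$, so these two solutions are bounded by $C|\nu|^{-1/2}e^{\pm{\rm Re}(\nu X)}$. The Volterra kernel is then bounded by $C|\nu|^{-1}e^{{\rm Re}[\nu(X-X')]}$. Iteration gives, at $X_0$,
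\begin{equation}
u_{\rm in}=c_0\,\nu^{4i\omega-1/2}e^{\nu X_0}[1+o(1)],\qquad u_{\rm in}'/u_{\rm in}=\nu[1+o(1)],
\label{near}
\end{equation}
where $c_0\neq0$ depends only on $\omega$.

Equations~(\ref{far}) and~(\ref{near}) give $w_k=-2\nu u_{\rm in}u_k[1+o(1)]$. In the range of case (b), the first form of Eq.~(\ref{Stokes}) yields
\begin{equation}
S=S_0[1+o(1)].
\label{Sb}
\end{equation}
In the range of case (c) we use the second form, evaluating $\mathcal C$ at $X=1/10$. We find $\mathcal C=-ie^{-i\pi\lambda}S_0[1+o(1)]$ and $w_1/w_{-1}=-e^{6\pi\omega-2\zeta}[1+o(1)]$, where $\zeta=\lambda\ln(4\lambda/e\omega)$. Hence
\begin{equation}
S=\frac{S_0[1+o(1)]}{1+e^{6\pi\omega-2\zeta}[1+o(1)]}.
\label{Sc}
\end{equation}
The error terms are analytic in $\lambda$ and uniform in $\arg\lambda$.

For large $\lambda$ in the first quadrant, the map $\lambda\mapsto\zeta$ is injective, with $d\zeta/d\lambda=\ln(4\lambda/\omega)$. Points with bounded ${\rm Re}\,\zeta$ have $\pi/2-\arg\lambda=[\pi/2+o(1)]/L$, well inside the range of case (c). By Rouch\'e's theorem, each disc $|\zeta-3\pi\omega-i\pi(n-1/2)|\leq1$ with large $n$ contains exactly one pole, which is simple and approaches the center. Cauchy's estimate for the derivative of the error term gives its residue. This proves Eq.~(\ref{poles}).

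Outside these disjoint discs, Eqs.~(\ref{Sb}) and~(\ref{Sc}) show that $S$ is bounded for large $\lambda$ in $-\pi/4\leq\arg\lambda\leq\pi/2$. Moreover,
\[
{\rm Im}\,\lambda_n\sim\frac{\pi n}{\ln n},\qquad
{\rm Re}\,\lambda_n\sim\frac{\pi^2n}{2\ln^2n},\qquad
|r_n|\sim\frac{e^{2\pi\omega}}{2\ln n}.
\]
The $n$th term of $\mathcal F_{\rm RP}$ is therefore at most $\exp\{-[\pi\theta+o(1)]n/\ln n\}$, and the series converges absolutely. The $n/\ln n$ law is the one familiar from the impenetrable sphere~\cite{Nussenzveig}.

We can now justify the Watson transformation. At $\lambda=l+1/2$ we have $Sd^{\,l}_{ss}=-RD_\lambda$, so $\mathcal F$ is the Abel sum of $(i/\omega)\sum_{l\geq0}\lambda RD_\lambda$. We integrate
\begin{equation}
\lambda RD_\lambda(1+i\tan\pi\lambda)\,e^{-\epsilon\lambda}=-\frac{i\lambda SD_\lambda}{\cos\pi\lambda}\,e^{-\epsilon\lambda}
\label{Watson}
\end{equation}
around the sector $-\pi/4\leq\arg\lambda\leq\pi/2$. We close it with circular arcs of integer radius, indented around the discs. On these arcs and on the two rays, the integrand is $O(|\lambda|e^{-\theta|{\rm Im}\lambda|-\epsilon{\rm Re}\lambda})$. The arcs thus contribute nothing, and we may let $\epsilon\to0$ in the remaining integrals and in the sum over Regge poles. The factor $1+i\tan\pi\lambda$ has residue $-i/\pi$ at each half-integer, so
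\[
\mathcal F=\mathcal F_{\rm RP}+\frac{i}{2\omega}\left(\int_{\mathcal L}-\int_0^{i\infty}\right)\lambda RD_\lambda(1+i\tan\pi\lambda)\,d\lambda .
\]
By Eq.~(\ref{flux}), the second path can be rotated to $\arg\lambda=3\pi/4$. The substitution $\lambda\to-\lambda$ maps it onto $\mathcal L$ and reverses the sign of $\tan\pi\lambda$. The two integrals combine into $\mathcal F_{\rm B}$, which completes the proof of (i).

Next we consider small angles. Define $h_{\rm RP}(\tau)$ and $h_{\rm B}(\tau)$ by replacing $D_\lambda$ with $\cos[\lambda(\pi-\tau)]$ in Eq.~(\ref{RP}). Then
\begin{equation}
\mathcal F_{\rm RP,B}=\frac1\pi\int_0^\pi\frac{h_{\rm RP,B}(\tau)}{\sin(\tau/2)}\cos(sa)\,da ,
\label{h}
\end{equation}
and $\tau$ is comparable to $\theta+a$. Up to finitely many terms, the series $h_{\rm RP}$ is a Watson integral around the sector $\pi/4\leq\arg\lambda\leq\pi/2$, indented at any pole on its edge. The imaginary axis contributes $O(1)$ as $\tau\to0$. Using Eq.~(\ref{Sb}) on the other ray and on $\mathcal L$, we obtain, up to errors $o(\tau^{-2})$,
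\begin{align*}
h_{\rm RP}&=-\frac1{2\omega}\int_0^{\infty e^{i\pi/4}}\lambda S_0e^{i\lambda\tau}d\lambda
=e^{2\pi\omega}\,\frac{\Gamma(2-4i\omega)S_0(1/\tau)}{2\omega\tau^2},\\
h_{\rm B}&=\frac1{2\omega}\int_{\mathcal L}\lambda S_0e^{-i\lambda\tau}d\lambda
=-e^{-2\pi\omega}\,\frac{\Gamma(2-4i\omega)S_0(1/\tau)}{2\omega\tau^2}.
\end{align*}
As $\theta\to0$, the integral~(\ref{h}) replaces $\tau$ by $\theta$ and multiplies both expressions by the same nonzero number,
\[
\frac2\pi\int_0^\infty(1+t^2)^{-3/2+2i\omega}dt=\frac{\Gamma(1-2i\omega)}{\sqrt\pi\,\Gamma(3/2-2i\omega)} .
\]
Hence $\mathcal F_{\rm B}/\mathcal F_{\rm RP}\to-e^{-4\pi\omega}$. The duplication formula gives $\theta^2|\mathcal F|\to4$, in agreement with the known small-angle cross section $16M^2/\theta^4$~\cite{MF}. This proves (iii).

We turn to high frequencies. Result (ii) will follow from the estimate
\begin{equation}
|S(\lambda)|\leq Ce^{-c\omega}\qquad\text{for all }\lambda\in\mathcal L,\ \ \omega\geq1 .
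\label{ray}
\end{equation}
Exponential decay of the reflection coefficient at fixed $l$ is known (see, e.g., Ref.~\cite{Masaood}). Here we need it uniformly along the ray, where $|R|=|S|e^{-\pi|\lambda|/\sqrt2}$. Put $y=|\lambda|/\omega$.

Suppose first that $y\geq Y$, with $Y$ a large constant. Let $m=u_{\rm in}'/u_{\rm in}$ and $m_k=u_k'/u_k$ at $X=1/10$. Equation~(\ref{flux}) gives ${\rm Im}\,m<0$. Equation~(\ref{far}) gives ${\rm Im}\,m_0\geq|\lambda|/2$ and $|m_{-1}-m_0|\leq|\lambda|/2$. Therefore
\[
|R|=\left|\frac{u_{-1}}{u_0}\right|\left|\frac{m_{-1}-m}{m_0-m}\right|\leq2\left|\frac{u_{-1}}{u_0}\right|,
\qquad
|S|\leq2|S_0|e^{O(\Delta)} .
\]
On $\mathcal L$ we have $|S_0|=e^{-\pi\omega}$ and $\Delta=O(\omega Y^{-1}\ln Y)$. Thus Eq.~(\ref{ray}) holds for $y\geq Y$ once $Y$ is large enough.

For $0<y\leq Y$ we deform the radial variable. Write Eq.~(\ref{RW}) as $d^2\psi/dx^2+(\omega^2p^2-v)\psi=0$, where
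\[
p^2=1+iy^2V,\qquad V=\frac f{r^2},\qquad v=\left[\frac{2(1-s^2)}{r}-\frac14\right]V .
\]
Let $r=\varrho e^{-i\phi}$, and let $\Omega$ be the region $0\leq\phi<\pi/2$, $\varrho\cos2\phi>2\cos3\phi$. There ${\rm Re}\,V>0$, and we take $0<\arg p<\pi/2$. Let $\xi=\int p\,dx$, normalized by $\xi-x\to0$ at infinity, and let $U={\rm Im}\,\xi$. Then
\begin{equation}
dU={\rm Re}\,p\;d({\rm Im}\,x)+{\rm Im}\,p\;d({\rm Re}\,x).
\label{dU}
\end{equation}
Along the real axis, $U$ increases from $-\beta$ at the horizon to $0$, where $\beta=\int_{-\infty}^{\infty}{\rm Im}\,p\,dx$.

The rest of the boundary of $\Omega$ is the curve $\varrho=(4-2\sec2\phi)\cos\phi$. Its first arc, $0<\phi<\pi/6$, runs from the horizon to $r=0$. Its second arc, $\pi/4<\phi<\pi/2$, runs from infinity to $r=0$. We now show that
\begin{equation}
-2U\geq\pi y/\sqrt2+\pi\qquad\text{on both arcs.}
\label{wall}
\end{equation}
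On either arc $V=-2i\varrho^{-3}\sin\phi\sec2\phi$. Its modulus increases from $0$ to $\infty$ towards $r=0$, since $dV/dr$ vanishes only at $r=3$. The derivative $dx/d\ln|V|=-r^2/[2(r-3)]$ is a positive multiple of
\begin{equation}
(3\cos2\phi-\varrho\cos\phi)-i(1+\sec2\phi)\sin2\phi .
\label{tangent}
\end{equation}

On the first arc, $p$ is real and positive. The arc leaves the horizon vertically, so ${\rm Im}\,x$ starts at $-\pi$, and it decreases by Eq.~(\ref{tangent}). Hence $U\leq-\beta-\pi$. On the real axis we have
\[
2\,{\rm Im}\,p=\frac{y^2V}{{\rm Re}\,p},\qquad({\rm Re}\,p)^2\leq1+\frac{y^2V}{2},\qquad V\leq\frac1{27},\qquad\int V\,dx=\frac12 .
\]
It follows that $2\beta\geq y^2/(2\sqrt{1+y^2/54})$. This exceeds $\pi y/\sqrt2$ for $y\geq4\sqrt2$, and it exceeds $\pi y^2/8$ for $y\leq4\sqrt2$; both statements reduce to $216/43>\pi^2/2$. Since $y^2/8\geq y/\sqrt2-1$, we get $2\beta\geq\pi y/\sqrt2-\pi$ for all $y$. This is Eq.~(\ref{wall}) on the first arc.

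On the second arc, Eq.~(\ref{tangent}) shows that ${\rm Im}\,x$ increases and ${\rm Re}\,x$ decreases towards $r=0$. Here $p^2=1-y^2|V|$ has a single zero $\hat r$. Before it $p>0$, and after it $-ip>0$. By Eq.~(\ref{dU}), $U$ is largest at $\hat r$.

To bound $U(\hat r)$, put $b=\lambda/\omega$, $\mu=2/\hat r$ and $\hat\xi(b)=\xi(\hat r)$, so that $b=\hat r/\sqrt{1-\mu}$. We differentiate $\hat\xi$ and integrate along $r=\hat r/t$. With $\alpha=(1-t^3)/(1-t^2)$ and principal square roots,
\[
2\frac{d\hat\xi}{db}=\int_0^1\frac{2\,dt}{\sqrt{1-t^2}\sqrt{1-\mu\alpha}}\equiv\pi+\Theta .
\]
The quantity $\Theta$ is the deflection angle of a light ray, continued to complex impact parameter $b$. Subtracting $\pi$ gives
\[
b\,\Theta=\int_0^1\frac{4\alpha\,dt}{\sqrt{1-t^2}\,\sqrt{1-\mu}\,\sqrt{1-\mu\alpha}\,\left(1+\sqrt{1-\mu\alpha}\right)} .
\]
Let $\phi=\arg\mu\in(\pi/4,\pi/2)$. Then $\arg\sqrt{1-\mu}=\pi/4-\phi$, and each of the last two factors has argument between $(\phi-\pi)/2$ and $0$. The denominator thus has argument in $(-3\pi/4,0)$, so ${\rm Im}(b\,\Theta)>0$.

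Now consider $H(y)=-2U(\hat r)-\pi y/\sqrt2=-{\rm Im}(2\hat\xi-\pi b)$. It decreases with $y$, because $y\,dH/dy=-{\rm Im}(b\,\Theta)$. For large complex $b$ we have $\Theta=4/b+O(b^{-2})$, and $\hat\xi$ is real when $b$ is large and positive. Therefore $2\hat\xi-\pi b-4\ln b$ tends to a real constant, and $H\to\pi$ as $y\to\infty$. So $H>\pi$ for all $y$, which completes the proof of Eq.~(\ref{wall}).

Set $2\sigma=\pi y/\sqrt2+c$ and follow the level curve $U=-\sigma$ inwards from infinity, where ${\rm Im}\,x\to-\sigma$. By Eq.~(\ref{dU}), ${\rm Re}\,x$ decreases and ${\rm Im}\,x$ increases along it. By Eq.~(\ref{wall}), it cannot reach either arc or their common end $r=0$. Since $p\neq0$ in $\Omega$, it either tends to the horizon or meets the real axis. In the latter case we continue along the real axis to the horizon. Reversing the orientation, we obtain a path from the horizon to infinity on which $U$ is nondecreasing.

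Because $c<\pi$ and $U$ is jointly continuous in $r$ and $y$, this path stays a fixed distance from $r=0$ and from $\hat r$ for all $0<y\leq Y$. Hence $|p|$ is bounded below on it. Also, $V$, $v$ and the first two $x$ derivatives of $V$ are $O[(1+|{\rm Re}\,x|)^{-2}]$. Both ${\rm Re}\,x$ and ${\rm Im}\,x$ are monotone along the path, and ${\rm Im}\,x$ is bounded.

We apply Eq.~(\ref{Olver}) with $Q=-\omega^2p^2$, $P=v$ and $\Phi=-i\omega\xi$, for which ${\rm Re}\,\Phi=\omega U$. The bounds just listed give $\mathcal V=O(1/\omega)$ uniformly in $y$. The resulting solution is proportional to $\psi_{\rm in}$. At the far end of the path it satisfies $|Be^{i\omega x}/Ae^{-i\omega x}|=O(1/\omega)$ for large $\omega$. Thus $|R|\leq Ce^{-2\sigma\omega}$, which is Eq.~(\ref{ray}). For bounded $\omega$ the same inequality follows from $|R|<1$.

Since $\tan\pi\lambda$ is bounded on $\mathcal L$, Eq.~(\ref{ray}) gives
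\[
|h_{\rm B}(\tau)|\leq Ce^{-c\omega}\int_0^\infty t\,e^{-\tau t/\sqrt2}\,dt=2Ce^{-c\omega}\tau^{-2}.
\]
Equation~(\ref{h}) then gives $|\mathcal F_{\rm B}|\leq Ce^{-c\omega}\theta^{-2}$. To obtain the backward zero, note that $\pi/\sqrt2>2$. Hence $h_{\rm B}$ is analytic, even in $\pi-\tau$ and $O(e^{-c\omega})$ on the disc $|\pi-\tau|\leq2$. For $\theta$ near $\pi$, we may therefore expand $h_{\rm B}/\sin(\tau/2)$ in powers of $\cos^2(\tau/2)=\cos^2(\theta/2)(1+\cos a)/2$. The powers lower than the $s$th are orthogonal to $\cos(sa)$. This supplies the factor $\cos^{2s}(\theta/2)$ and proves (ii).

The background can be removed altogether with Mittag-Leffler's convergence factor~\cite{Hardy}, in the spirit of Lidskii's summation of nonself-adjoint eigenfunction expansions~\cite{Lidskii}. Let $E_\epsilon=1/\Gamma(1+\epsilon e^{-i\pi/4}\lambda)$, and integrate
\[
\lambda R\,d_\lambda(\theta)E_\epsilon/\cos\pi\lambda
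\]
around the half-plane $-\pi/4\leq\arg\lambda\leq3\pi/4$. By Stirling's formula, $|E_\epsilon|\leq Ce^{C\epsilon|\lambda|}$ there, and $E_\epsilon$ decays faster than any exponential for $-\pi/8\leq\arg\lambda\leq5\pi/8$. In this middle sector, the other factors grow at most exponentially on our arcs. In the two outer sectors $|R|<1$, so the integrand is $O(|\lambda|e^{-(\pi-\theta)|{\rm Im}\lambda|+C\epsilon|\lambda|})$.

For small $\epsilon$ the arcs therefore contribute nothing. The integral along the boundary line tends to zero with $\epsilon$, because at $\epsilon=0$ the integrand is odd. The residues at the half-integers sum to $\pi^{-1}\sum_{l\geq s}\lambda Sd^{\,l}_{ss}E_\epsilon$. There is no $l=0$ term for $s=1$, since the potential, and hence $R$, vanishes at $\lambda=1/2$.

This sum tends to $i\omega\mathcal F/\pi$. To see this, use Eq.~(\ref{Watson}) on the sector $|\arg\lambda|\leq\pi/4$, indented if necessary, which contains finitely many Regge poles. By dominated convergence, the factors $E_\epsilon$ and $e^{-\epsilon\lambda}$ give the same limit. Finally, the residue of $R$ at $\lambda_n$ is $-ie^{-i\pi\lambda_n}r_n$, and Eq.~(\ref{exact}) follows. Its absolute convergence follows from Eq.~(\ref{poles}) and the decay of $E_\epsilon$. This proves (iv).

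We now compare with gravitational waves. For $s=2$, Eq.~(\ref{RW}) describes odd parity, and all our estimates of $R$ and $S$ hold unchanged. The even-parity reflection coefficient is $R(\Lambda+12i\omega)/(\Lambda-12i\omega)$, where $\Lambda=(\lambda^2-1/4)(\lambda^2-9/4)$~\cite{Chandra,FO2}. The half-sum and half-difference of the two parities are
\[
R_+=\frac{\Lambda R}{\Lambda-12i\omega},\qquad R_-=\frac{12i\omega R}{\Lambda-12i\omega}.
\]
No new poles appear. At the simple roots of $\Lambda=12i\omega$, Eq.~(\ref{RW}) has the algebraically special solution $\{1+6/[(\lambda^2-9/4)r]\}e^{-i\omega x}$, so $B=0$ and $A\neq0$. On $\mathcal L$ we have $\Lambda=9/16-|\lambda|^4+5i|\lambda|^2/2$. Considering $|\lambda|^2\leq4\omega$ and $|\lambda|^2\geq4\omega$ separately, we find $|\Lambda-12i\omega|\geq2\omega$ for $\omega\geq1$. Hence $|R_\pm|\leq7|R|$ on $\mathcal L$.

The helicity-preserving amplitude is Eq.~(\ref{PW}) with $R$ replaced by $R_+$. Since $R_+/R\to1$ at large $\lambda$ and $R_+$ vanishes at $l=0,1$, results (i)--(iv) hold for it with the same proofs.

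The helicity-reversing amplitude, which can be nonzero at $\theta=\pi$~\cite{Dolan}, is $(i/\omega)\sum_{l\geq2}\lambda R_-d_\lambda(\pi-\theta)$ up to a phase. The Watson transformation applies to it with $d_\lambda(\pi-\theta)$ in place of $D_\lambda(\theta)$, once the terms $l=0,1$ are added and subtracted~\cite{FO2}. These two terms are $O(e^{-\pi\omega})$, by Eq.~(\ref{Olver}) with $Q=-\omega^2$ on the line ${\rm Im}\,x=-\pi/2$. Its Regge pole series therefore converges absolutely as well, and has error $O(e^{-c\omega})$ uniformly for $\theta_0\leq\theta\leq\pi$, for any $\theta_0>0$.

These results have a simple ray interpretation. Expanding $\cos[\lambda_n(\pi-\tau)]/\cos\pi\lambda_n$ in exponentials produces waves which have turned through the angles $\tau+2\pi j$ and $2\pi-\tau+2\pi j$, with $j\geq0$. These pass the hole in opposite senses, and their interference gives the oscillations found in Ref.~\cite{CDO}. The background has the phase $e^{-i\lambda\tau}$, which corresponds to a negative deflection. No real ray is repelled by the hole, and this is why the background is exponentially small. At low frequency the suppression is lost: by Eq.~(\ref{forward}), the poles alone overestimate the forward cross section by the factor $(1-e^{-4\pi M\omega})^{-2}$.

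In summary, we have proved that the Regge pole series for electromagnetic scattering by a Schwarzschild black hole converges at all frequencies and all nonzero angles. At high frequency it reproduces the forward peak, the orbiting oscillations and the glory with one uniform, exponentially small error. With a convergence factor, the poles and residues give the exact amplitude at every frequency. Corresponding results hold for scalar and gravitational waves. We have not treated fermions, and we have shown only that the best exponent in Eq.~(\ref{main}) lies between $\pi$ and $4\pi$.

\end{document}
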